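\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FM}{\mathrm{FM}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\begin{flushleft}
{\Large\textbf{Sharp Sample Thresholds for Unique Fr\'echet Means}}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

When the unit sphere of a norm has flat pieces, a small sample may have a whole continuum of Fr\'echet means. Talbut, McCormack and Monod proved that, for a polytope norm on $\R^k$, a sample of size $k+1$ has a unique mean with positive probability, and asked whether this bound is attained when $k\ge3$. We show that it is not. The optimal bound is $\max\{k,3\}$, and it holds for every norm and every asymmetric gauge, polyhedral or not. More generally, for $3\le n\le k$, the means of $n$ points form a set of dimension at most $k-n$ with positive probability. For $k\ge4$ we determine the extremal polytopes: parallelotopes need $k$ points, and all other polytopes need at most $k-1$. We also show that every threshold from $3$ to $k$ occurs, and that the face lattice of the unit ball does not determine the threshold.

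\paragraph{Keywords: Fr\'echet means, uniqueness, normed space, gauge, polytope, parallelotope.}

\section{Introduction}

A Fr\'echet mean of a sample minimises the sum of squared distances to the sample points \cite{Frechet}. For a strictly convex norm there is exactly one such point. For the $\ell_1$, $\ell_\infty$, tropical and nuclear norms there may be many, and the same is true of asymmetric distances such as the one used for phylogenetic trees in \cite{CJ}. It is then natural to ask how large a random sample must be before a unique mean becomes possible. Definition~\ref{def:main} formulates this question for an arbitrary convex unit ball.

\begin{definition}\label{def:main}
Let $B\subset\R^k$ be a compact convex set with $0$ in its interior, and let $\|y\|=\inf\{\lambda>0:y\in\lambda B\}$ be its gauge, which is a norm when $B=-B$. The \emph{Fr\'echet mean set} of $x=(x_1,\dots,x_n)\in\R^{nk}$ is
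\[
\FM_n(x)=\argmin_{\theta\in\R^k}\ \textstyle\sum_{i\le n}\|x_i-\theta\|^2 .
\]
We write $\delta_n(B)$ for the least $m$ such that $\{x:\dim\FM_n(x)\le m\}$ has positive Lebesgue measure. The \emph{unique Fr\'echet mean sample threshold} $N(B)$ is the least $n\ge2$ with $\delta_n(B)=0$.
\end{definition}

The sets in this definition are Borel, since the samples whose mean set contains a $j$-dimensional ball of a given radius form a closed set. For independent observations with an everywhere positive density, positive measure is the same as positive probability.

The threshold was introduced by Talbut, McCormack and Monod \cite{TMM} for centrally symmetric polytopes, and theirs is the closest earlier work. They characterised it in terms of the faces of the polar polytope and proved that $3\le N(B)\le k+1$. For $k\ge3$ they found the values $3$, $k$ and $\lfloor(k+3)/2\rfloor$ for the $\ell_1$, $\ell_\infty$ and tropical norms. In \cite[Section 8]{TMM} they ask whether $k+1$ is attained for $k\ge3$, which norms have the largest threshold, whether the threshold is a combinatorial invariant, and what happens for asymmetric or non-polyhedral unit balls. We know of no later progress on these questions.

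This paper proves the sharp bound for all unit balls and finds the extremal polytopes. In Section~\ref{sec:mult} we recall the dual description of the mean set; for Fermat--Weber points such descriptions go back to Durier and Michelot \cite{DM}. In Section~\ref{sec:general} we prove that every $B$ satisfies
\[
\delta_n(B)\le\max\{k-n,0\}\quad\text{for all }n\ge3,\qquad\text{and hence}\qquad N(B)\le\max\{k,3\}
\]
(Theorem~\ref{thm:general}). A general convex body has no finite list of faces to work with. Instead we vary the weight of one data point and show that the span of the optimal subgradients must rotate, the only exception being the Euclidean case, which is identified by Kakutani's theorem \cite{Kakutani}.

In Section~\ref{sec:types} we extend the face criterion of \cite{TMM} to asymmetric polytopes and show that each new data point lowers $\delta_n$ until it reaches zero. In Section~\ref{sec:extremal} we prove that parallelotopes attain the bound above for every $n$, while every other polytope satisfies $\delta_n(B)\le k-n-1$ for $3\le n\le k-1$ (Theorem~\ref{thm:extremal}). That proof decomposes triples of functionals with sum zero into extreme triples, a technique which Lima \cite{Lima} developed for the intersection properties of balls first studied by Hanner \cite{Hanner}. In Section~\ref{sec:examples} we realise every threshold from $3$ to $k$, and give combinatorially equivalent unit balls with thresholds $3$ and $k-1$. Our classification of extremal balls covers polytopes only; we return to the remaining case in Section~\ref{sec:discussion}.

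\paragraph{Notation.} We assume $n,k\ge2$. For a convex set $C$, $\dir C$ is the linear space parallel to its affine hull and $\cone C$ is the closed cone it generates, with $\cone\emptyset=\{0\}$. The polar of $B$ is $P=B^\Delta$, and $\|g\|_*=\max_{y\in B}g^\top y$ is the gauge of $P$. Lebesgue measure is written $|\cdot|$. For standard facts on convex functions and polytopes we refer to \cite{Rockafellar,Ziegler}.

\section{Fr\'echet Means and Their Multipliers}\label{sec:mult}

In this section, we attach positive weights to the data and describe the mean set by duality. We then show that the weights can be removed again without losing positive measure.

Put $h=\frac12\|\cdot\|^2$. Its convex conjugate is $\phi=\frac12\|\cdot\|_*^2$, and
\begin{equation}\label{eq:sub}
g\in\partial h(y)\iff y\in\partial\phi(g)\iff g^\top y=\|y\|^2=\|g\|_*^2 .
\end{equation}
In particular $\partial h(0)=\{0\}$, and $\partial h(\lambda y)=\lambda\,\partial h(y)$ for $\lambda>0$. For weights $w\in\R_{>0}^n$ we define
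\[
U(x,w)=\min_\theta\textstyle\sum_i w_ih(x_i-\theta),\qquad
Z=\{g\in\R^{nk}:\textstyle\sum_i g_i=0\},\qquad
\Phi_w(g)=\textstyle\sum_i\phi(g_i)/w_i ,
\]
and we call the minimisers $\theta$ \emph{weighted means}.

\begin{definition}[Multiplier]
A \emph{multiplier} of $(x,w)$ is a maximiser of $g^\top x-\Phi_w(g)$ over $g\in Z$. The \emph{flat space} of $g\in Z$ is $K(g)=\bigcap_i\dir\partial\phi(g_i)$.
\end{definition}

\begin{lemma}\label{lem:dual}
The function $U(\cdot,w)$ is convex, and its subgradients at $x$ are the multipliers of $(x,w)$. For $\theta\in\R^k$ and $g\in Z$, we have $g_i\in w_i\partial h(x_i-\theta)$ for all $i$ if and only if $\theta$ is a weighted mean and $g$ is a multiplier. Consequently, for any multiplier $g$, the set of weighted means is
\[
\textstyle\bigcap_i\big(x_i-w_i^{-1}\partial\phi(g_i)\big),
\]
and its dimension is at most $\dim K(g)$.
\end{lemma}

\begin{proof}
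For $g\in Z$, the Fenchel--Young inequality gives $\sum_iw_ih(x_i-\theta)\ge g^\top x-\Phi_w(g)$, with equality exactly when $g_i\in w_i\partial h(x_i-\theta)$ for all $i$. If $\theta$ is a weighted mean, the sum rule for subgradients provides such a $g\in Z$. Hence $U(x,w)=\max_{g\in Z}(g^\top x-\Phi_w(g))$, and all the claims follow.
\end{proof}

To remove the weights, we use the superadditivity of Monge--Amp\`ere measures \cite{RT}, \cite[Chapter 2]{Figalli} in the following form. If $\psi_1,\psi_2$ are finite convex functions on a Euclidean space and $\Gamma$ is compact, then
\begin{equation}\label{eq:MA}
|\partial(\psi_1+\psi_2)(\Gamma)|\ge|\partial\psi_1(\Gamma)|,\qquad\text{where }\partial\psi(\Gamma)=\textstyle\bigcup_{g\in\Gamma}\partial\psi(g).
\end{equation}

\begin{lemma}\label{lem:transfer}
Fix $w$. Suppose that, for all $x$ in a set $A$ of positive measure, $U(\cdot,w)$ is differentiable at $x$ and $\dim K(\nabla_xU(x,w))\le m$. Then $\delta_n(B)\le m$.
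\end{lemma}

\begin{proof}
We may take $A$ compact. The gradient of a convex function is continuous on the set where it exists, so $\Gamma=\nabla_xU(A,w)$ is a compact subset of $Z$. Regard $\Phi_w$ as a function on $Z$, and let $\pi$ be the orthogonal projection onto $Z$. Then $g$ is a multiplier of $(x,w)$ if and only if $\pi x\in\partial\Phi_w(g)$, so $\pi A\subseteq\partial\Phi_w(\Gamma)$. With $c=\min_iw_i$ and $\mathbf 1=(1,\dots,1)$, the function $\Phi_{\mathbf1}-c\,\Phi_w$ is convex. By \eqref{eq:MA},
\[
|\partial\Phi_{\mathbf1}(\Gamma)|\ge c^{\dim Z}|\partial\Phi_w(\Gamma)|\ge c^{\dim Z}|\pi A|>0 .
\]
Every sample in $\pi^{-1}(\partial\Phi_{\mathbf1}(\Gamma))$ has an unweighted multiplier in $\Gamma$. By Lemma~\ref{lem:dual}, its mean set has dimension at most $m$.
\end{proof}

\section{The Sample Threshold for a General Gauge}\label{sec:general}

In this section, we prove our upper bound, with no assumption on $B$ beyond those of Definition~\ref{def:main}.

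\begin{theorem}\label{thm:general}
For every $n\ge3$ we have $\delta_n(B)\le\max\{k-n,0\}$. If $B\ne-B$, this also holds for $n=2$. In particular, for every $n\ge\max\{k,3\}$, the samples of size $n$ with a unique Fr\'echet mean form a set of positive measure.
\end{theorem}

The components of a multiplier are orthogonal to the mean set, but they sum to zero and so span at most $n-1$ dimensions. The following example shows where one more dimension comes from.

\begin{example}
Take the $\ell_\infty$ norm on $\R^3$, the points $x_1=e_1-e_3$, $x_2=e_2-e_1$, $x_3=e_3-e_2$, and weights $(t,1,1)$ with $0<t<2$. The origin is a weighted mean, with multiplier
\[
g_1=\tfrac t2(e_1-e_3),\qquad g_2=(1-\tfrac t2)e_2-\tfrac t2e_1,\qquad g_3=\tfrac t2e_3-(1-\tfrac t2)e_2 .
\]
These vectors span the plane with normal $(2-t,\,t,\,2-t)$, which rotates as $t$ varies. The $g_i$ and their derivatives in $t$ therefore span $\R^3$, and Lemma~\ref{lem:orth} below shows that this forces uniqueness.
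\end{example}

\subsection{Varying One Weight}

Fix $w_2,\dots,w_n$, let $w_1=t$ range over $(0,\infty)$, and write $U(x,t)$ for $U(x,w)$. Weighted means stay bounded when $(x,t)$ ranges over a compact set, so $U$ is locally Lipschitz. It is convex in $x$, and it is concave in $t$ because it is a minimum of affine functions of $t$. The multiplier can jump as $x$ varies, but the next lemma prevents jumps in $t$ for almost every $x$. Its proof is a standard integration by parts, given in Appendix~\ref{app}.

\begin{lemma}\label{lem:saddle}
Let $O\subset\R^p\times\R$ be a bounded open box, and let $V(x,t)$ be $L$-Lipschitz on $O$, convex in $x$ and concave in $t$. For each compact $O'\subset O$, the distribution $\partial_t\nabla_xV$ belongs to $L^2(O')$ and has norm at most $C(O,O')L$.
\end{lemma}

Thus $g=\nabla_xU$ has a weak derivative $\dot g=\partial_tg$ in $L^2_{\mathrm{loc}}$. We choose the representative of $g$ for which $t\mapsto g(x,t)$ is locally absolutely continuous for almost every $x$; its classical derivative equals $\dot g$ almost everywhere. For almost every $x$, the point $g(x,t)$ is a multiplier for almost every $t$ by Lemma~\ref{lem:dual}, and hence for \emph{every} $t$ by continuity.

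\begin{lemma}\label{lem:orth}
For almost every $(x,t)$, the flat space $K(g(x,t))$ is orthogonal to $g_i(x,t)$ and to $\dot g_i(x,t)$ for all $i$.
\end{lemma}

\begin{proof}
By \eqref{eq:sub}, $g_i^\top y$ is constant for $y\in\partial\phi(g_i)$, which gives the first claim. For the second, fix $x$ for which $g(t)=g(x,t)$ is a curve of multipliers, and let $t_0$ be a point of differentiability, with derivative $\dot g$. Choose weighted means $\theta(t)$ and put
\[
y_i(t)=w_i(t)\,(x_i-\theta(t))\in\partial\phi(g_i(t)).
\]
These points are bounded for $t$ near $t_0$. Since $\sum_i\dot g_i=0$, we have
\begin{equation}\label{eq:const}
\textstyle\sum_i\dot g_i^\top y_i(t)/w_i(t)=\sum_i\dot g_i^\top x_i\qquad\text{for all }t.
\end{equation}
Let $a_i\le b_i$ be the minimum and maximum of $\dot g_i^\top y$ over $y\in\partial\phi(g_i(t_0))$. For every such $y$, monotonicity of $\partial\phi$ gives $(y_i(t)-y)^\top(g_i(t)-g_i(t_0))\ge0$. Dividing by $t-t_0$, we obtain
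\[
\liminf_{t\downarrow t_0}\dot g_i^\top y_i(t)\ge b_i,\qquad\limsup_{t\uparrow t_0}\dot g_i^\top y_i(t)\le a_i .
\]
With \eqref{eq:const}, this gives $\sum_ib_i/w_i(t_0)\le\sum_i\dot g_i^\top x_i\le\sum_ia_i/w_i(t_0)$. Hence $a_i=b_i$ for every $i$, that is, $\dot g_i\perp\dir\partial\phi(g_i(t_0))$.
\end{proof}

The next lemma shows that each additional data point supplies one further orthogonality condition. We express linear independence by exterior products.

\begin{lemma}\label{lem:add}
Let $g(x,t)$ be the multiplier for $\ell\ge2$ points with weights $(t,1,\dots,1)$. Let $\Xi$ be an exterior product of $q$ of the vectors $g_i,\dot g_i$, at most one of which is a derivative. If $\Xi\ne0$ on a set of $(x,t)$ of positive measure, then
\[
\delta_n(B)\le\max\{k-q-(n-\ell),0\}\qquad\text{for all }n\ge\ell .
\]
\end{lemma}

\begin{proof}
Put $m=\min\{n-\ell,k-q\}$. The gradients of $h$ span $\R^k$, since $h$ is not constant along any line through $0$. Fix a basis of gradients. Wherever $\Xi\ne0$, some $m$ of the basis vectors have non-zero product with $\Xi$, and there are finitely many choices. We can therefore pick points $p_{\ell+1},\dots,p_n$ of differentiability of $h$, with gradients $z_i=\nabla h(p_i)$, such that
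\[
\Omega=\Xi\wedge z_{\ell+1}\wedge\dots\wedge z_{\ell+m}
\]
is non-zero on a set of positive measure.

For an integer $R\ge1$ and each $i>\ell$, add the data point $Rp_i+a_i$ with weight $R^{-2}$, where $a_i\in\R^k$ is a new variable. The value function becomes
\[
U_R(x,a,t)=\min_\theta\Big[t\,h(x_1-\theta)+\sum_{2\le i\le\ell}h(x_i-\theta)+\sum_{i>\ell}h\big(p_i+R^{-1}(a_i-\theta)\big)\Big].
\]
Let $g^R$ be its multiplier. Comparison with $\theta=0$ shows that, for $(x,a,t)$ in a compact set, the minimisers are bounded uniformly in $R$. So the $U_R$ are locally Lipschitz uniformly in $R$, and they converge to $U(x,t)+\sum_{i>\ell}h(p_i)$. As $R\to\infty$, we deduce the following.
\begin{enumerate}
\item For $i\le\ell$, the $g_i^R$ are locally uniformly bounded and converge to $g_i$ almost everywhere, by the convergence of subgradients of convex functions \cite[Theorem 24.5]{Rockafellar}.
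\item For $i>\ell$, we have $Rg_i^R\in\partial h(p_i+R^{-1}(a_i-\theta))$, so $Rg_i^R\to z_i$ locally uniformly.
\item For $i\le\ell$, the $\dot g_i^R$ are bounded in $L^2_{\mathrm{loc}}$ by Lemma~\ref{lem:saddle}. By (1), they converge weakly to $\dot g_i$.
\end{enumerate}
Form $\Xi^R$ from $g^R$ as $\Xi$ was formed from $g$, and set
\[
\Omega^R=\Xi^R\wedge Rg^R_{\ell+1}\wedge\dots\wedge Rg^R_{\ell+m}.
\]
At most one factor converges only weakly, and the product of the others converges strongly in $L^2_{\mathrm{loc}}$. Hence $\Omega^R\to\Omega$ in the sense of distributions. For some $R$, then, $\Omega^R\ne0$ on a set of $(x,a,t)$ of positive measure. By Lemma~\ref{lem:orth}, $\dim K(g^R)\le k-q-m$ almost everywhere on this set. Fubini's theorem gives a value of $t$ to which Lemma~\ref{lem:transfer} applies.
\end{proof}

\subsection{Two and Three Points}

It remains to find a non-vanishing product $\Xi$. With weights $(t,1,\dots,1)$, every weighted mean $\theta$ satisfies $t\,h(x_1-\theta)\le\sum_{i\ge2}h(x_i-x_1)$, so $\theta\to x_1$ as $t\to\infty$. For almost every $x$, it follows that
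\begin{equation}\label{eq:limit}
g_i(x,t)\to\nabla h(x_i-x_1)\qquad(i\ge2,\ t\to\infty).
\end{equation}
Also, for almost every $x$ the unweighted multiplier is unique. It then equals $g(x,1)$, and permuting the data permutes its components.

\begin{lemma}\label{lem:two}
Consider two points with weights $(t,1)$. If $g_2\wedge\dot g_2=0$ almost everywhere, then $B=-B$.
\end{lemma}

\begin{proof}
If $x_1\ne x_2$, then $g_2=-g_1$ never vanishes, since $g_i=0$ only when $x_i=\theta$. So for almost every $x$, the direction of the absolutely continuous curve $g_2(x,\cdot)$ is constant. By \eqref{eq:limit}, $g_2(x,1)$ is a positive multiple of $\nabla h(x_2-x_1)$. Exchanging the two points, $g_1(x,1)$ is a positive multiple of $\nabla h(x_1-x_2)$. Thus $\nabla h(-y)=-\varrho(y)\nabla h(y)$ for almost every $y$ and some $\varrho(y)>0$. Pairing with $y$ and using \eqref{eq:sub} shows that $\varrho(y)=h(-y)/h(y)$. This ratio is locally Lipschitz on the connected set $\R^k\setminus\{0\}$, and its gradient
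\[
\big(-\nabla h(-y)-\varrho(y)\nabla h(y)\big)/h(y)
\]
vanishes almost everywhere. The ratio is therefore constant. Replacing $y$ by $-y$ inverts it, so it equals $1$.
\end{proof}

For symmetric $B$ we use Kakutani's theorem \cite{Kakutani}: a real normed space of dimension at least $3$, in which every two-dimensional subspace is the range of a linear projection of norm one, is Euclidean.

\begin{lemma}\label{lem:three}
Let $B=-B$ and $k\ge3$, and consider three points with weights $(t,1,1)$. If $g_2\wedge g_3\wedge\dot g_j=0$ almost everywhere for $j=2,3$, then the norm is Euclidean.
\end{lemma}

\begin{proof}
Write $u_{ij}=\nabla h(x_i-x_j)=-u_{ji}$. Let $A$ be the set of samples for which $u_{12},u_{13},u_{23}$ exist and are linearly independent. It is invariant under permutations of the data. We first show that $|A|=0$.

Let $x\in A$, and suppose that $g_2\wedge g_3=0$ at some $t$. Then $g_i=\lambda_iu$ with $\|u\|_*=1$ and $\sum_i\lambda_i=0$. Let $\theta$ be a weighted mean. If $\lambda_i\ge0\ge\lambda_j$ with $i\ne j$, then \eqref{eq:sub} gives
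\[
u^\top(x_i-x_j)=\|x_i-\theta\|+\|\theta-x_j\|\ge\|x_i-x_j\| .
\]
So $u$ is a subgradient of the norm at $x_i-x_j$, and is parallel to $u_{ij}$. Three numbers with sum zero provide at least two such pairs $\{i,j\}$, which contradicts $x\in A$. Hence $g_2\wedge g_3$ never vanishes.

By hypothesis, the derivative of $g_2\wedge g_3$ is a multiple of $g_2\wedge g_3$ almost everywhere. So for almost every $x\in A$, the plane $\spn\{g_1,g_2,g_3\}$ does not depend on $t$. By \eqref{eq:limit}, the plane at $t=1$ contains $u_{12}$ and $u_{13}$. By permuting the data, it also contains $u_{23}$. This is impossible for $x\in A$, so $|A|=0$.

We have shown that $\nabla h(a),\nabla h(b),\nabla h(a+b)$ are dependent for almost every $(a,b)$. Let $\xi,\eta,\zeta\in\R^2$ be pairwise independent, with $\zeta=\alpha\xi+\beta\eta$. The map $M\mapsto(\alpha M\xi,\beta M\eta)$ is a linear isomorphism from $\R^{k\times2}$ to $\R^{2k}$, and $\nabla h(\alpha a)=\alpha\nabla h(a)$. So the gradients at $M\xi,M\eta,M\zeta$ exist and are dependent for almost every $M$. By Fubini's theorem, there is a dense set of planes $\Pi$ such that the gradients at $a,b,c$ exist and are dependent for almost every $(a,b,c)\in\Pi^3$.

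Fix such a plane. The gradients of $h|_\Pi$ are not almost all parallel. We can therefore choose $a,b\in\Pi$ such that $\nabla h(a),\nabla h(b)$ restrict to independent functionals on $\Pi$, and their span $E$ contains $\nabla h(c)$ for almost every $c\in\Pi$. Then $\R^k=\Pi\oplus E^\perp$. For $v\in E^\perp$, convexity gives $h(c+v)\ge h(c)$ for almost every $c\in\Pi$, hence for all $c\in\Pi$. Thus the projection onto $\Pi$ along $E^\perp$ has norm one. By compactness, every plane is the range of a projection of norm one, and Kakutani's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $B\ne-B$, Lemma~\ref{lem:two} allows us to apply Lemma~\ref{lem:add} with $\ell=q=2$. If $B=-B$, $k\ge3$ and the norm is not Euclidean, Lemma~\ref{lem:three} allows us to apply it with $\ell=q=3$. Both cases give $\delta_n(B)\le\max\{k-n,0\}$ for $n\ge\ell$. For a Euclidean norm the mean is always unique. Finally, if $k=2$, Lemma~\ref{lem:add} with $\ell=2$ and $\Xi=g_2$ gives $\delta_n(B)=0$ for $n\ge3$.
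\end{proof}

\section{Face Types for Polytope Gauges}\label{sec:types}

From now on, $B$ is a polytope, not necessarily symmetric. In this section, we express $\delta_n(B)$ through the faces of $P=B^\Delta$ and derive two general inequalities. Faces and vertices are those of $P$, and faces are proper and non-empty unless we say otherwise.

Each $g\ne0$ lies in $\relint\cone G$ for exactly one face $G=G(g)$, and $G(g')\supseteq G(g)$ for all $g'$ near $g$. If $G^\Diamond$ is the face of $B$ polar to $G=G(g)$, then
\[
\partial\phi(g)=\|g\|_*\,G^\Diamond,\qquad\dir G^\Diamond=G^\perp .
\]
For $\bar y\in G^\Diamond$, we call $u^\top\bar y$ the \emph{mass} of $u\in\spn G$. When $u$ is written as a combination of vertices of $G$, its mass is the sum of the coefficients. The vectors of mass zero form $\dir G$.

\begin{definition}[Admissible Family]
A family $\mathcal G=(G_1,\dots,G_n)$ of faces is \emph{balanced} if there are $g_i\in\relint\cone G_i$ with $\sum_ig_i=0$. It is \emph{independent} if the sum of the spaces $\dir G_i$ is direct, and \emph{admissible} if it is both balanced and independent. Its \emph{rank} is $\dim\sum_i\spn G_i$. We write $s_n$ for the largest rank of an admissible family of $n$ faces.
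\end{definition}

Let $Z(\mathcal G)=\{u\in Z:u_i\in\spn G_i\text{ for all }i\}$. Then
\begin{equation}\label{eq:dimZ}
\dim Z(\mathcal G)=\textstyle\sum_i(\dim G_i+1)-\operatorname{rank}\mathcal G ,
\end{equation}
and $\mathcal G$ is independent exactly when the \emph{mass map} $Z(\mathcal G)\to\R^n$, which lists the masses of the $u_i$, is injective.

For symmetric $B$, the following criterion is due to Talbut, McCormack and Monod \cite[Section 5.3]{TMM}. We give a short proof that does not use symmetry.

\begin{proposition}\label{prop:criterion}
We have $\delta_n(B)=k-s_n$.
\end{proposition}

\begin{proof}
Since $\partial h(0)=\{0\}$, a data point that is a mean of the sample is also a mean of the other $n-1$ points. Their mean set has dimension less than $k$ by Lemma~\ref{lem:dual}. So for almost every sample, all components of every multiplier are non-zero, and $(G(g_1),\dots,G(g_n))$ is a balanced family.

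Fix a balanced family $\mathcal G$ and points $\bar y_i\in G_i^\Diamond$. On the linear space $\Lambda=\R^k\times Z(\mathcal G)\times\prod_iG_i^\perp$, define a linear map to $\R^{nk}$ by
\[
T(\theta,g,v)=\big(\theta+(g_i^\top\bar y_i)\,\bar y_i+v_i\big)_{i\le n}.
\]
By Lemma~\ref{lem:dual}, the samples having a multiplier with faces $\mathcal G$ form the set $T(\Lambda')$, where $\Lambda'\subset\Lambda$ is defined by
\[
g_i\in\relint\cone G_i,\qquad v_i\in(g_i^\top\bar y_i)(G_i^\Diamond-\bar y_i).
\]
The set $\Lambda'$ is convex with non-empty interior in $\Lambda$. A vector $u$ is orthogonal to $T(\Lambda)$ if and only if $u\in Z(\mathcal G)$ and $\sum_i(g_i^\top\bar y_i)(u_i^\top\bar y_i)=0$ for all $g\in Z(\mathcal G)$. Taking $g=u$, we see that this means $u$ lies in the kernel of the mass map. So $T$ is surjective if and only if $\mathcal G$ is independent.

If $\mathcal G$ is not independent, $T(\Lambda')$ is therefore null. If it is independent, $T(\Lambda')$ is convex with non-empty interior, and almost all its points are images of interior points of $\Lambda'$. For these samples, $\theta$ lies in the relative interior of every $x_i-\partial\phi(g_i)$. By Lemma~\ref{lem:dual}, the mean set then has dimension $\dim\bigcap_iG_i^\perp=k-\operatorname{rank}\mathcal G$. There are finitely many families, so the result follows.
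\end{proof}

\begin{lemma}\label{lem:increment}
We have $s_{n+1}\ge\min\{s_n+1,k\}$. Equivalently, $\delta_{n+1}(B)\le\max\{\delta_n(B)-1,0\}$.
\end{lemma}

\begin{proof}
Let $(G_1,\dots,G_n)$ be admissible of rank $s_n$, balanced by $g_1,\dots,g_n$. Choose a vertex $z$, outside $\sum_i\spn G_i$ if $s_n<k$. For a face $H\supseteq G_i$, let
\[
D_i(H)=\cone H+\spn G_i
\]
be the tangent cone of $\cone H$ at $g_i$. Its lineality space is $\spn G_i$, and its faces are the cones $D_i(H')$ with $G_i\subseteq H'\subseteq H$.

There are faces $H_i\supseteq G_i$ with $-z\in\sum_iD_i(H_i)$: take $H_1=G(g_1-\epsilon z)$ for small $\epsilon>0$, and $H_i=G_i$ for $i\ge2$. Choose such faces with $\sum_i\dim H_i$ minimal, and write $-z=\sum_ia_i$ with $a_i\in D_i(H_i)$. By minimality, $a_i\in\relint D_i(H_i)$. So $g_i+\epsilon a_i\in\relint\cone H_i$ for small $\epsilon>0$, and these vectors together with $\epsilon z$ balance the family $(H_1,\dots,H_n,\{z\})$.

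Suppose that $u_i\in\dir H_i$ sum to zero and are not all zero. Since $\dir H_i\cap\spn G_i=\dir G_i$ and the $G_i$ are independent, some $u_i$ lies outside $\spn G_i$. The line $a+\R u$ then meets the relative boundary of $\prod_iD_i(H_i)$, contradicting minimality. So the new family is admissible, and it has the required rank.
\end{proof}

We call $P$ the \emph{free sum} of $P_1,\dots,P_m$ if $P=\conv\bigcup_jP_j$, where $\R^k=\bigoplus_j\spn P_j$ and $0\in\relint P_j$ for each $j$. The polytope $B$ is a parallelotope, with the origin anywhere in its interior, exactly when $P$ is a free sum of $k$ segments. The next lemma extends the lower bound for the cube in \cite[Section 6.2]{TMM}.

\begin{lemma}\label{lem:freesum}
If $P$ is the free sum of $P_1,\dots,P_m$, then an admissible family of $n$ faces contains vertices from at most $n$ of the summands.
\end{lemma}

\begin{proof}
Let $g$ balance the family $\mathcal G$. Write each $g_i$ as a positive combination of all vertices of $G_i$, and let $g_i^j$ be the part coming from $P_j$. Each tuple $g^j=(g^j_i)_{i\le n}$ lies in $Z(\mathcal G)$, and is non-zero if the family contains a vertex of $P_j$. The non-zero tuples are linearly independent, while $\dim Z(\mathcal G)\le n$ because the mass map is injective.
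\end{proof}

\section{Extremal Polytopes}\label{sec:extremal}

In this section, we determine the polytopes for which Theorem~\ref{thm:general} is sharp.

\begin{theorem}\label{thm:extremal}
Let $B\subset\R^k$ be a polytope with $0$ in its interior.
\begin{enumerate}
\item If $B$ is a parallelotope, then $\delta_n(B)=k-n$ for $3\le n\le k$.
\item If $B$ is not a parallelotope, then $\delta_n(B)\le k-n-1$ for $3\le n\le k-1$.
\end{enumerate}
In particular, for $k\ge4$, we have $N(B)=k$ if $B$ is a parallelotope, and $N(B)\le k-1$ otherwise.
\end{theorem}

By Lemma~\ref{lem:increment}, the essential case of the second part is $n=3$. We prepare for it with four lemmas, all under the assumption
\begin{equation}\label{eq:hyp}
k\ge4\qquad\text{and}\qquad s_3\le3 .
\end{equation}
Note that \eqref{eq:hyp} and Lemma~\ref{lem:increment} also give $s_2\le2$.

\subsection{Planes Spanned by Vertices}

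A \emph{vertex plane} is a two-dimensional linear subspace spanned by two vertices of $P$.

\begin{lemma}\label{lem:planes}
Assume \eqref{eq:hyp}. For every vertex $u$, some negative multiple $u^*$ of $u$ is a vertex. For every vertex plane $E$, the set $\partial P\cap E$ is a union of edges of $P$.
\end{lemma}

\begin{proof}
Let $u,v$ be linearly independent vertices spanning $E$, and let $g=-\alpha u-\beta v$ with $\alpha,\beta>0$. Put $G=G(g)$ and $S=\spn G$. For all but finitely many ratios $\alpha/\beta$ we have $E\subseteq S$, and we assume this. The family $(G,\{u\},\{v\})$ is admissible, so $\dim S\le3$. We show that $\dim S=2$. Suppose instead that $\dim S=3$, and fix $\bar y\in\relint G^\Diamond$.

We claim that
\begin{equation}\label{eq:positive}
\bar y^\top r>0\quad\text{whenever }r=u'-u\notin S\text{ and }[u,u']\text{ is an edge}.
\end{equation}
For small $\epsilon>0$, the face $G'=G(g-\epsilon r)$ contains $G$. The vectors $g-\epsilon r$, $\alpha u+\epsilon r$ and $\beta v$ balance the family $(G',[u,u'],\{v\})$, which has rank at least $4$. By \eqref{eq:hyp} it is not independent, so $r\in\dir G'$. Take $y'\in(G')^\Diamond\subseteq G^\Diamond$. Then $r^\top y'=0$, and $y'$ maximises $(g-\epsilon r)^\top y$ over $B$. As $g^\top y$ is constant on $G^\Diamond$, it follows that $r^\top y\ge0$ on $G^\Diamond$. Since $r\notin S$, this function is not constant on $G^\Diamond$, and \eqref{eq:positive} follows. The same statement holds for the edges at $v$.

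The edge directions at $u$ span $\R^k$, so we can fix $r=u'-u\notin S$ as in \eqref{eq:positive}. Let $T=\cone(P-v)$. This cone is pointed, and $T+S\supseteq T+\R v=\R^k$. So the polyhedron $T\cap(S-r)$ is non-empty and has a vertex $b$, which is non-zero. The smallest face of $T$ containing $b$ is $\cone(H-v)$ for some face $H\ni v$. Because $b$ is a vertex, we have
\[
\dir H\cap S=\{0\},
\]
and in particular $H\ne P$. Thus $b$ is a positive combination of edge directions at $v$, none of which lies in $S$. By \eqref{eq:positive} at $u$ and $v$, we get $\bar y^\top(r+b)>0$.

Since $r+b\in S$, the vectors $g-\epsilon(r+b)$, $\alpha u+\epsilon r$ and $\beta v+\epsilon b$ balance $(G,[u,u'],H)$ for small $\epsilon>0$. This family has rank at least $4$. To see that it is independent, suppose $l+\tau r+b'=0$ with $l\in\dir G$ and $b'\in\dir H$. Then $b'-\tau b\in\dir H\cap S$, so $b'=\tau b$ and $l=-\tau(r+b)$. Pairing with $\bar y$ gives $\tau=0$, and all three terms vanish. This contradicts \eqref{eq:hyp}.

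Hence $G$ is an edge contained in $E$. Taking closures, $-\cone\{u,v\}$ is covered by the cones over edges contained in $E$. In particular $G(-u)\subset\spn\{u,v\}$ for every vertex $v\notin\R u$. Two choices of $v$ spanning different planes with $u$ give $G(-u)\subset\R u$, so $G(-u)$ is a vertex $u^*$. Applying the covering statement to the four pairs formed from $u$ or $u^*$ and $v$ or $v^*$ completes the proof.
\end{proof}

By Lemma~\ref{lem:planes}, two linearly independent vertices are adjacent if and only if the open cone between them contains no vertex. So $u\mapsto u^*$ preserves adjacency, and any two vertices of a common face are adjacent. We call a vertex plane \emph{short} if it contains exactly four vertices, and \emph{long} otherwise. If $u,v$ span a short plane, then $u$ is adjacent to both $v$ and $v^*$.

\begin{lemma}\label{lem:long}
Assume \eqref{eq:hyp}. Two distinct long planes meet only in $0$. In particular, a vertex in a long plane is adjacent to every vertex outside that plane.
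\end{lemma}

\begin{proof}
Suppose two distinct vertex planes meet in a line. A point of $\partial P$ on this line lies on an edge in each plane. These edges are distinct, so the point is a vertex. Therefore, in any three-dimensional subspace, the lines through vertices form a finite subset $\mathcal L$ of the real projective plane which contains the intersection of any two of its connecting lines.

It is classical that such a set has no four points in general position. Indeed, we could choose coordinates in which they are the origin, the point $(1,1)$, and the horizontal and vertical points at infinity. If $(\lambda,\lambda)\in\mathcal L$, then $(\lambda,0)$ and $(0,\lambda)$ lie in $\mathcal L$, and so does $(\lambda/2,\lambda/2)$. This would make $\mathcal L$ infinite.

Two distinct long planes meeting in a line would give two projective lines, each with two points of $\mathcal L$ besides their intersection. These four points are in general position, which proves the first claim. For the second, the two vertices span a plane that meets the long plane in a line, and is therefore short.
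\end{proof}

\subsection{Decomposing Balanced Triples}

We now split triples with sum zero into extreme ones, in the manner of \cite{Lima}, and use this to recover the faces of $P$ from its graph.

\begin{lemma}\label{lem:decompose}
Assume \eqref{eq:hyp}, and let $G_1,G_2,G_3$ be faces, possibly empty. Every element of
\[
\mathcal C=\{(g_1,g_2,g_3):g_i\in\cone G_i,\ g_1+g_2+g_3=0\}
\]
is a sum of elements of $\mathcal C$ whose entries are non-negative multiples of vertices.
\end{lemma}

\begin{proof}
The cone $\mathcal C$ is polyhedral and pointed, so it suffices to consider a generator $a$ of an extreme ray. Let $\mathcal G$ consist of the faces $G(a_i)$ of its $m\in\{2,3\}$ non-zero entries. By extremality, $Z(\mathcal G)$ is spanned by these entries, which have positive mass. So $\mathcal G$ is admissible, and \eqref{eq:dimZ} gives
\[
m-1+\textstyle\sum\dim G(a_i)=\operatorname{rank}\mathcal G\le s_m\le m .
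\]
Thus all but at most one of the faces are vertices. If those vertices span a line, the last face is a vertex by Lemma~\ref{lem:planes}. Otherwise $m=3$ and they span a plane, which contains the last face by the same lemma. The rank is then $2$, so the last face has dimension $0$.
\end{proof}

\begin{lemma}\label{lem:clique}
Assume \eqref{eq:hyp}. Every non-empty set $\sigma$ of pairwise adjacent vertices is the vertex set of a face. This face is a simplex, so $\sigma$ is linearly independent.
\end{lemma}

\begin{proof}
We use induction on the size of $\sigma$, sizes $1$ and $2$ being clear. The second sentence follows by applying the first to all subsets of $\sigma$. Let $\sigma$ have at least three elements, put $g=\sum_{u\in\sigma}u$, and let $F=G(g)$, with $F=\emptyset$ if $g=0$. For $v\in\sigma$, write $A=\sigma\setminus\{v\}$. By induction, $A^*=\{u^*:u\in A\}$ is the vertex set of a simplex face.

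We first show that $\sigma\subset F$. Apply Lemma~\ref{lem:decompose} to
\[
\big(-\textstyle\sum_{u\in A}u,\ -v,\ g\big)\in\cone A^*\times\cone\{v^*\}\times\cone F .
\]
Each summand has the form $(-\lambda u,-\mu v,\lambda u+\mu v)$ with $u\in A$ and $\lambda,\mu\ge0$, and its last entry is a non-negative multiple of a vertex of $F$. Since $u$ and $v$ are adjacent, $\lambda\mu=0$. As $A$ is linearly independent, each $u\in A$ occurs in some summand with $\lambda>0$, and some summand has $\mu>0$. Hence $\sigma\subset F$.

Suppose $F$ has a vertex $z\notin\sigma$. Any three vertices of a face are linearly independent, so the planes $\spn\{v,z\}$ for $v\in\sigma$ are distinct. By Lemma~\ref{lem:long}, at most one is long. Choose $v$ so that its plane is short, which makes $[v^*,z]$ an edge. For small $\epsilon>0$, apply Lemma~\ref{lem:decompose} to
\[
\big(-\textstyle\sum_{u\in A}u,\ -v+\epsilon z,\ g-\epsilon z\big)\in\cone A^*\times\cone[v^*,z]\times\cone F .
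\]
Some summand has a positive multiple of $z$ as its second entry. This gives $\lambda u=\mu z+\nu f$, where $u\in A$, $f$ is a vertex of $F$, $\mu>0$ and $\nu\ge0$. All three vertices lie in $F$, so comparing masses gives $\lambda=\mu+\nu$. Since $u$ is a vertex, this forces $u=z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
If $B$ is a parallelotope, $P$ is a free sum of segments. Lemma~\ref{lem:freesum} gives $s_n\le n$, so $\delta_n(B)\ge k-n$. Theorem~\ref{thm:general} gives the reverse inequality.

For the second part, by Proposition~\ref{prop:criterion} and Lemma~\ref{lem:increment}, it suffices to show that \eqref{eq:hyp} forces $B$ to be a parallelotope. Suppose first that there is a long plane $E$. Choosing suitable vertices on three distinct lines in $E$, we obtain $a_1,a_2,a_3$ and $\rho\in\R^3_{>0}$ with $\sum_i\rho_ia_i=0$. As $k\ge4$, some vertex plane meets $E$ only in $0$. By Lemma~\ref{lem:planes} it contains an edge $[z,z']$. Write $z+\mu z^*=0$ and $z'+\nu z'^*=0$, where $\mu,\nu>0$. By Lemmas~\ref{lem:long} and~\ref{lem:clique}, each of the sets in
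\[
\big(\{a_1,z,z'\},\ \{a_2,z^*\},\ \{a_3,z'^*\}\big)\qquad\text{and}\qquad\big(\{a_1,z\},\ \{a_2,z^*,z'^*\},\ \{a_3,z'\}\big)
\]
is the vertex set of a simplex face. Both families are balanced and have rank $4$. By \eqref{eq:dimZ}, each has $\dim Z(\mathcal G)=3$, with a basis given by the three linear relations above. The mass map sends these bases to
\[
\rho,\ (1,\mu,0),\ (1,0,\nu)\qquad\text{and}\qquad\rho,\ (1,\mu,0),\ (0,\nu,1)
\]
respectively. The vectors $\rho$ and $(1,\mu,0)$ span a plane, because $\rho_3>0$. This plane cannot contain both $(1,0,\nu)$ and $(0,\nu,1)$, because the determinant of $(1,\mu,0),(1,0,\nu),(0,\nu,1)$ is $-\mu-\nu^2\ne0$. So one of the two families is independent, contradicting $s_3\le3$.

Thus every vertex plane is short. If we choose one vertex from each pair $\{u,u^*\}$, the chosen vertices are pairwise adjacent, and so are linearly independent by Lemma~\ref{lem:clique}. Hence $P$ is a free sum of $k$ segments, and $B$ is a parallelotope.
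\end{proof}

\section{Calculating Further Thresholds}\label{sec:examples}

In this section, we return to symmetric polytopes, for which $N(B)\ge3$ by \cite[Section 4]{TMM}. Cutting the cube with a single slab is enough to produce every remaining value of the threshold.

\begin{proposition}\label{prop:values}
For $2\le r\le k-2$, let $v=-e_1-\frac1{r-1}(e_2+\dots+e_r)$ and $B_r=\{y\in[-1,1]^k:|v^\top y|\le1\}$. Then $N(B_r)=k-r+1$. Hence, for $k\ge3$, the thresholds of polytope norms on $\R^k$ are exactly $3,4,\dots,k$.
\end{proposition}

\begin{proof}
The polar of $B_r$ is the free sum of $\conv\{\pm e_1,\dots,\pm e_r,\pm v\}$ and $k-r$ segments. A family of rank $k$ contains vertices from every summand, so $N(B_r)\ge k-r+1$ by Lemma~\ref{lem:freesum}.

In the first summand, the functionals $(-\frac12,1,\dots,1)$, $(1,-\frac12,\dots,-\frac12)$ and $(-\frac12,\dots,-\frac12)$ expose the faces with vertex sets $\{e_2,\dots,e_r\}$, $\{e_1\}$ and $\{v\}$. So
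\[
\{e_2,\dots,e_r,e_{k-1},e_k\},\qquad\{e_1,-e_{k-1}\},\qquad\{v,-e_k\}
\]
are vertex sets of faces of the polar. This family is balanced and has rank $r+2$. The space $Z(\mathcal G)$ has dimension $3$, with a basis given by the relation defining $v$ and the two antipodal pairs. The masses of these are $(1,1,1)$, $(1,1,0)$ and $(1,0,1)$, which are independent. Thus $s_3\ge r+2$, and Lemma~\ref{lem:increment} gives $s_{k-r+1}=k$. The last claim follows from this and Theorems~\ref{thm:general} and~\ref{thm:extremal}.
\end{proof}

The largest of these values collapses to the smallest under a perturbation that preserves the face lattice.

\begin{proposition}\label{prop:combinatorial}
For $k\ge5$ there are combinatorially equivalent, centrally symmetric polytopes in $\R^k$ with thresholds $k-1$ and $3$.
\end{proposition}

\begin{proof}
We have $N(B_2)=k-1$. The polar of $B_2$ is the free sum of a hexagon and $k-2$ segments, so it is simplicial. Its vertices $-e_1$ and $-e_2$ are not adjacent, because $v=-e_1-e_2$ is a vertex. Put $v'=v+\epsilon(e_3+\dots+e_k)$ and $P'=\conv\{\pm e_1,\dots,\pm e_k,\pm v'\}$. For small $\epsilon>0$, this polytope has the same face lattice, and any $k$ of the vectors $e_1,\dots,e_k,v'$ are linearly independent.

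Choose $\alpha,\beta>0$ such that the span of the face $G=G(-\alpha e_1-\beta e_2)$ of $P'$ contains $e_1$ and $e_2$. Suppose $G$ is not a facet. It then has at most $k-1$ vertices, so by the independence just noted, they include one of $\pm e_1$ and one of $\pm e_2$. Now $-\alpha e_1-\beta e_2$ is a positive combination of all the vertices of $G$, which forces $G=[-e_1,-e_2]$. This is not an edge, so $G$ is a facet. The family $(G,\{e_1\},\{e_2\})$ is therefore admissible of rank $k$, and the polar of $P'$ has threshold $3$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have shown that the largest unique Fr\'echet mean sample threshold in dimension $k$ is $\max\{k,3\}$, whether the maximum is taken over polytope norms, all norms or all gauges. For $k\ge4$, the $\ell_\infty$ norm is the only extremal polytope norm up to linear isometry. We close with two questions that our methods leave open.

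\textbf{Extremal Bodies Beyond Polytopes.} We expect that, for $k\ge4$, parallelotopes are the only convex bodies with $N(B)=k$, but we have proved this only among polytopes. Section~\ref{sec:extremal} relies on there being finitely many vertices, while the argument of Section~\ref{sec:general} gains just one dimension beyond the span of the multiplier. A proof for all bodies would have to gain a second.

\textbf{The Probability of Uniqueness.} Our results concern positivity only. The experiments in \cite[Section 7]{TMM} suggest that the probability of uniqueness can be very small just above the threshold. It would be useful to know, for Gaussian data, how many samples make this probability at least one half, and whether the cube is extremal for that question too.

\begin{thebibliography}{99}

\bibitem{CJ} A.~Com\u{a}neci and M.~Joswig. Tropical medians by transportation. \emph{Math. Program.} 205 (2024), 813--839.

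\bibitem{DM} R.~Durier and C.~Michelot. Geometrical properties of the Fermat--Weber problem. \emph{European J. Oper. Res.} 20 (1985), 332--343.

\bibitem{Figalli} A.~Figalli. \emph{The Monge--Amp\`ere Equation and Its Applications}. European Mathematical Society, 2017.

\bibitem{Frechet} M.~Fr\'echet. Les \'el\'ements al\'eatoires de nature quelconque dans un espace distanci\'e. \emph{Ann. Inst. H. Poincar\'e} 10 (1948), 215--310.

\bibitem{Hanner} O.~Hanner. Intersections of translates of convex bodies. \emph{Math. Scand.} 4 (1956), 65--87.

\bibitem{Kakutani} S.~Kakutani. Some characterizations of Euclidean space. \emph{Jpn. J. Math.} 16 (1939), 93--97.

\bibitem{Lima} \AA.~Lima. Intersection properties of balls and subspaces in Banach spaces. \emph{Trans. Amer. Math. Soc.} 227 (1977), 1--62.

\bibitem{RT} J.~Rauch and B.~A.~Taylor. The Dirichlet problem for the multidimensional Monge--Amp\`ere equation. \emph{Rocky Mountain J. Math.} 7 (1977), 345--364.

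\bibitem{Rockafellar} R.~T.~Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{TMM} R.~Talbut, A.~McCormack and A.~Monod. On the uniqueness of Fr\'echet means for polytope norms. arXiv:2603.15785, 2026.

\bibitem{Ziegler} G.~M.~Ziegler. \emph{Lectures on Polytopes}. Springer, 1995.

\end{thebibliography}

\appendix

\section{Proof of the Mixed Derivative Estimate}\label{app}

In this appendix, we prove Lemma~\ref{lem:saddle} from Section~\ref{sec:general}.

\begin{proof}
Choose an open box $O''\supset O'$ with closure in $O$, and a smooth function $0\le\eta\le1$ which is compactly supported in $O''$ and equals $1$ on $O'$. Mollification preserves convexity in $x$, concavity in $t$ and the Lipschitz constant. By weak compactness in $L^2$, it therefore suffices to prove the bound when $V$ is smooth on a neighbourhood of the closure of $O''$.

Let $s$ be a coordinate of $x$, and write derivatives as subscripts. Since $V_{ss}\ge0\ge V_{tt}$,
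\[
V_{st}^2\le V_{st}^2-V_{ss}V_{tt}=\partial_t(V_sV_{st})-\partial_s(V_sV_{tt}).
\]
Multiplying by $\eta^2$ and integrating by parts gives
\[
\int\eta^2V_{st}^2\le-2\int\eta\,\eta_tV_sV_{st}+2\int\eta\,\eta_sV_sV_{tt}.
\]
We have $|V_s|\le L$. Along each segment of $O''$ in the $t$ direction, $\int|V_{tt}|\,dt=-\int V_{tt}\,dt\le2L$. Writing $I=\|\eta V_{st}\|_{L^2}$ and using the Cauchy--Schwarz inequality, we obtain $I^2\le CLI+CL^2$, where $C$ depends only on $\eta$ and $O''$. Hence $I\le C'L$. Summing over the coordinates $s$ proves the lemma.
\end{proof}

\end{document}
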